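\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{conventions}{Notation and Conventions}
\newtheorem*{remarkstar}{Remark}

\title{A short construction of split integer-valued polynomials\\
with prescribed lengths of factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of Frisch's theorem that every finite non-empty
multiset of integers greater than $1$ is the multiset of lengths of the
factorizations of some element of
$\Int(\Z)=\{g\in\Q[x]\mid g(\Z)\subseteq\Z\}$.
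Our polynomial is a product of linear factors in $\Q[x]$, and the proof
needs neither fixed divisors nor an irreducibility criterion.

\section{Introduction}

Factorization into irreducibles in $\Int(\Z)$ is far from unique.
Cahen and Chabert \cite{CC} showed that the ratio of the greatest to the
least length of a factorization of an element can be arbitrarily large,
and Chapman and McClain \cite{CM} that it takes every rational value
greater than $1$. Frisch \cite[Theorem 9]{F} then proved that the lengths
and their multiplicities can be prescribed at will, as long as no length
is $1$. Her theorem has been extended to other coefficient rings
\cite{FNR,FFW,FW} and to polynomials that are integer-valued on a prime
ideal \cite{KLNNN}.

We give a simpler proof of Frisch's theorem (Theorem~\ref{main} in
section~4). All the earlier proofs just cited construct non-linear
irreducible polynomials whose values have prescribed valuations.
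In \cite{F} this takes three steps: bounding the fixed divisor (the
greatest common divisor of the values) in terms of the degree, finding a
residue system that is complete modulo one prime only, and perturbing split
polynomials into Eisenstein polynomials without changing the fixed divisor
of any product (Remark~3 and Lemmata 5 and~6 there).

We avoid all three steps by working with polynomials
\[
\Bigl(1+\frac xd\Bigr)\prod_{a\in A}(1-ax).
\]
Their factors in $\Q[x]$ are in plain view, and the constant term $1$
prevents constants from being split off or moved between factors.
We use only unique factorization in $\Q[x]$, the Chinese Remainder Theorem
and the infinitude of primes. We also obtain a polynomial that splits
over $\Q$, which appears to be new. In exchange, our denominator $d$ is
square-free, while that in \cite{F} is prime.

Several ideas are borrowed. The combinatorial pattern, with one condition
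for each pair of indices from different blocks, is that of Frisch's matrix
\cite{F}. Peruginelli \cite{P} describes factorizations by minimal
coverings of residue classes, and our two lemmata are a particularly simple
instance of this description, proved here from scratch. The factor $1+x/d$
acts as an indispensable polynomial in the sense of Frisch, Nakato and
Rissner \cite{FNR}. A separate prime for each entry of Frisch's matrix is
used by Kansiime, Luambano, Nakato, Nalule and Ndayikunda \cite{KLNNN},
together with the Eisenstein perturbation.

\begin{conventions}
A non-zero non-unit of $\Int(\Z)$ is \emph{irreducible} if it is not a
product of two non-units. A \emph{factorization} is an expression as a
product of irreducibles, and its \emph{length} is the number of factors.
Two factorizations are \emph{essentially the same} if they agree up to the
order of the factors and multiplication of factors by units, and
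\emph{essentially different} otherwise. The \emph{set of lengths} of an
element consists of the lengths of all its factorizations. Empty products
equal $1$.
\end{conventions}

\section{Factorization of polynomials with constant term 1}

The following remark is all that we need to know about $\Int(\Z)$.

\begin{remark}\label{basic}
\leavevmode
\begin{enumerate}
\item[\rm(i)] The units of $\Int(\Z)$ are $\pm1$.
\item[\rm(ii)] Let $\ell_1,\dots,\ell_k\in\Q[x]$ be linear with constant
term $1$, and suppose that $\ell_1\cdots\ell_k=g_1\cdots g_s$ with all
$g_j\in\Int(\Z)$. Then $g_j=\pm\prod_{i\in I_j}\ell_i$ for some partition
of $\{1,\dots,k\}$ into possibly empty sets $I_1,\dots,I_s$.
\item[\rm(iii)] For every integer $a\ne0$, the polynomial $1-ax$ is
irreducible in $\Int(\Z)$.
\end{enumerate}
\end{remark}

\begin{proof}
Ad (i). A unit and its inverse are constants, hence integers.

Ad (ii). Unique factorization in $\Q[x]$ gives a partition with
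$g_j=c_j\prod_{i\in I_j}\ell_i$ and $c_j\in\Q$. The numbers $c_j=g_j(0)$
are integers with product $1$, so each is $\pm1$.

Ad (iii). Apply (ii) with $k=1$.
\end{proof}

\section{Two lemmata}

\begin{definition}
Fix a finite, possibly empty, set $P$ of primes, and let $d$ be their
product. For a finite set $A$ of positive integers, put
\[
f_A(x)=\Bigl(1+\frac xd\Bigr)\prod_{a\in A}(1-ax).
\]
Call $A$ a \emph{cover} if, for every $p\in P$, it meets every non-zero
residue class mod $p$. A cover is \emph{minimal} if no proper subset of it
is a cover.
\end{definition}

\begin{lemma}\label{cover}
$f_A\in\Int(\Z)$ if and only if $A$ is a cover.
\end{lemma}

\begin{proof}
As $d$ is square-free, $f_A\in\Int(\Z)$ means that every $p\in P$ divides
\[
(d+c)\prod_{a\in A}(1-ac)
\]
for every $c\in\Z$. If $p\mid c$, then $p$ divides the first factor.
If $p\nmid c$, then $p$ does not divide the first factor, so it divides the
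product if and only if some $a\in A$ is an inverse of $c$ mod $p$. These
inverses run through all non-zero residue classes mod $p$.
\end{proof}

\begin{lemma}\label{fact}
Let $A$ be a cover. Up to order and signs, the factorizations of $f_A$ in
$\Int(\Z)$ are exactly
\[
f_A=f_B\cdot\prod_{a\in A\setminus B}(1-ax),
\qquad B\subseteq A\text{ a minimal cover}.
\]
The factorization belonging to $B$ has length $|A\setminus B|+1$, and
different sets $B$ give essentially different factorizations.
\end{lemma}

\begin{proof}
Write $f_A$ in any way as a product of elements of $\Int(\Z)$.
By Remark~\ref{basic}\,(ii) and Lemma~\ref{cover}, up to signs, one factor
is $f_B$ for a cover $B\subseteq A$, and the others arise by grouping the
polynomials $1-ax$ with $a\in A\setminus B$ into products. Such a product
is irreducible if and only if it consists of a single $1-ax$, by
Remark~\ref{basic}\,(iii).

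The same description, applied to $B$ in place of $A$, shows that the
expressions of $f_B$ as a product of two non-units are, up to order and
signs, precisely $f_C\cdot\prod_{a\in B\setminus C}(1-ax)$ with
$C\subsetneq B$ a cover. So $f_B$ is irreducible if and only if $B$ is
minimal.

Finally, a factorization determines $B$: the only factor vanishing at $-d$
is $\pm f_B$, and its other roots are the numbers $1/a$ with $a\in B$.
\end{proof}

\section{Constructing split polynomials with prescribed lengths}

It remains to find a set $A$ whose minimal covers omit prescribed numbers
of elements. A small case shows how this is done.

\begin{example}
The polynomial $H=(1+x/6)(1-x)(1-2x)(1-3x)(1-4x)$ has exactly two
essentially different factorizations in $\Int(\Z)$, of lengths $2$
and~$3$.
\end{example}

\begin{proof}
Here $P=\{2,3\}$ and $A=\{1,2,3,4\}$. The classes $1$ mod $2$, $1$ mod $3$
and $2$ mod $3$ meet $A$ in $\{1,3\}$, $\{1,4\}$ and $\{2\}$, respectively.
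The minimal covers in $A$ are therefore $\{2,3,4\}$ and $\{1,2\}$, and
Lemma~\ref{fact} gives just the factorizations
\[
H=f_{\{2,3,4\}}\cdot(1-x)=f_{\{1,2\}}\cdot(1-3x)\cdot(1-4x).\qedhere
\]
\end{proof}

In the example, each prime forbids the simultaneous removal of one pair of
elements of $A$. We now let each prime forbid a pair of our choice.

\begin{theorem}\label{main}
Let $n\ge1$ and let $m_1,\dots,m_n$ be positive integers, not necessarily
distinct. One can construct $H\in\Int(\Z)$ whose essentially different
factorizations in $\Int(\Z)$ are exactly $n$ in number and have lengths
$m_1+1,\dots,m_n+1$. Moreover, $H$ is a product of linear polynomials in
$\Q[x]$.
\end{theorem}

\begin{proof}
Let $V$ be the disjoint union of blocks $V_1,\dots,V_n$ with $|V_i|=m_i$.
Give each unordered pair of elements from different blocks a prime of its
own. Let $P$ be the set of these primes, and $E_p\subseteq V$ the pair
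belonging to $p\in P$.

By the Chinese Remainder Theorem, choose positive integers $a_v$ for
$v\in V$, and $b_{p,r}$ for $p\in P$ and $2\le r\le p-1$, such that modulo
each $q\in P$
\[
a_v\equiv\begin{cases}1&\text{if }v\in E_q,\\0&\text{otherwise,}\end{cases}
\qquad\qquad
b_{p,r}\equiv\begin{cases}r&\text{if }q=p,\\0&\text{otherwise.}\end{cases}
\]
Adding multiples of $d=\prod_{p\in P}p$, we make all these integers
distinct. Let $A$ be the set of them, and $H=f_A$.

For $p\in P$, the class $1$ mod $p$ meets $A$ in $\{a_v\mid v\in E_p\}$,
and for $2\le r\le p-1$ the class $r$ mod $p$ meets $A$ in $\{b_{p,r}\}$.
Hence the covers contained in $A$ are exactly the sets
\[
A\setminus\{a_v\mid v\in S\},
\]
where $S\subseteq V$ contains none of the pairs $E_p$, that is, where $S$
lies within a single block. In particular, $A$ is a cover, so
$H\in\Int(\Z)$ by Lemma~\ref{cover}.

The blocks are non-empty and disjoint, so the maximal such sets $S$ are
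$V_1,\dots,V_n$. Thus $A$ contains exactly $n$ minimal covers, and they
omit $m_1,\dots,m_n$ elements of $A$, respectively. Lemma~\ref{fact}
completes the proof.
\end{proof}

The proof includes the case $n=1$, in which $P$ is empty and $d=1$.

\begin{corollary}
Every finite non-empty set of integers greater than $1$ is the set of
lengths of an element of $\Int(\Z)$ that splits over $\Q$.
\end{corollary}

\section{No transfer homomorphism, revisited}

The second theorem of \cite{F}, proved there by a separate construction,
also follows from the construction above.

\begin{theorem}[{Frisch \cite[Theorem 10]{F}}]\label{transfer}
Let $k\ge1$. There is an irreducible $U\in\Int(\Z)$ such that $xU$ has a
factorization of length $k+1$.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{main}, take $n=2$, $V_1=\{u\}$ and $|V_2|=k$.
Since $u$ belongs to every pair $E_p$, we may choose $a_u=1$. Then
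$H=(1-x)f_{A\setminus\{1\}}$ with $f_{A\setminus\{1\}}$ irreducible, and
$H$ also has a factorization of length $k+1$. Now apply the automorphism
$g(x)\mapsto g(1-x)$ of $\Int(\Z)$, which takes $1-x$ to $x$.
\end{proof}

\begin{remarkstar}
As Geroldinger observed (see \cite[section 5]{F}),
Theorem~\ref{transfer} rules out a transfer homomorphism from the
multiplicative monoid $\Int(\Z)\setminus\{0\}$ to a block monoid.
\end{remarkstar}

\end{document}
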